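\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newcommand{\pt}{\hat{\otimes}}
\newcommand{\Li}{\mathcal L_\infty}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title[Tensor products of $\Li$ spaces]{On the Schur and Dunford-Pettis
properties of tensor products of $\Li$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46B28, 46B03, 47B07}
\keywords{Schur property, Dunford-Pettis property, $\Li$ spaces,
projective tensor product, Grothendieck's inequality}

\begin{document}

\begin{abstract}
We prove that the projective tensor product of finitely many $\Li$
spaces with the Schur property is again a Schur space. This answers
affirmatively two questions of Gonz\'alez and Guti\'errez, and it
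determines exactly which projective (and symmetric projective) tensor
products of $\Li$ spaces have the Dunford-Pettis property.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an infinite dimensional $\Li$ space with the Schur
property, such as the one built by Bourgain and Delbaen \cite{BD}.
Gonz\'alez and Guti\'errez asked whether $X\pt X$ has the Schur
property, and whether it has at least the Dunford-Pettis property
(DPP) \cite[Remark 6 and Questions 17]{GG}. We show that both answers
are affirmative, for every such $X$ and for any number of factors. It
follows that a projective tensor product of two or more infinite
dimensional $\Li$ spaces has the DPP precisely when all the factors
are Schur or none of them contains $\ell_1$.

The questions go back to the theorem of Bombal and Villanueva
\cite{BV} that, for infinite compact spaces, $C(K_1)\pt C(K_2)$ has
the DPP only when $K_1$ and $K_2$ are scattered. Their argument was
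used in \cite[Corollary 5]{GG} to show that if the product of two
infinite dimensional $\Li$ spaces has the DPP, then either both spaces
or both duals are Schur. The second condition is sufficient by
\cite{Ry}. The first one, which never holds for infinite dimensional
$C(K)$ spaces, was left undecided. Injective tensor products preserve
the Schur property \cite{Lu}. The projective problem is discussed in
\cite{BR}, and \cite{Ro} has a positive result in the setting of
unconditional decompositions with lower estimates. On the negative
side, $L_1\pt E$ may fail the DPP for a Schur space $E$ \cite{Ta}, and
the projective square of a weakly sequentially complete $\Li$ space
may contain $c_0$ \cite{BP}.

Our starting point is the diagonal operator of \cite{BV},
\begin{equation}\label{diag}
 D(x\otimes y)=\bigl(\xi_m(x)\,q(y)_m\bigr)_m ,
\end{equation}
where $(\xi_m)$ is a bounded sequence of functionals and $q$ is an
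operator onto $\ell_2$. One variable contributes a square summable
sequence, so $D$ maps into $\ell_2$, and there it detects the failure
of the DPP. We show that, when the factors are Schur, a normalized
weakly null sequence would be detected by a diagonal operator to which
\emph{every} variable contributes a square summable sequence. Such an
operator maps into $\ell_1$, and this is impossible.

A Banach space is Schur if its weakly null sequences are norm null. It
has the DPP if weakly compact operators on it send weakly null
sequences to norm null ones. It is an $\Li$ space if, for some
$\lambda$, each finite dimensional subspace lies in another one which
is $\lambda$-isomorphic to some $\ell_\infty^N$. The following facts
are standard (see \cite{Di,DJT}): (a) Schur spaces and $\Li$ spaces
have the DPP, and the DPP passes to complemented subspaces; (b) $E^*$
is Schur if and only if $E$ has the DPP and does not contain $\ell_1$;
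(c) an infinite dimensional Schur space contains $\ell_1$, and a space
containing $\ell_1$ has $\ell_2$ as a quotient; (d) operators from an
$\Li$ space into the dual of another one are $2$-summing, hence
completely continuous. By the \emph{minimax theorem} we mean that
$\max_C\inf_{C'}L=\inf_{C'}\max_C L$ when $C$ is compact and convex,
$C'$ is convex, and $L$ is affine in each variable and continuous in
the first.

Scalars may be real or complex. The letter $K$ stands for a compact
Hausdorff space, and measures on it are Radon. Multilinear forms are
identified with functionals on the projective tensor product, and
$\pt_{n,s}X$ is the $n$-fold symmetric projective tensor product of
$X$. For a finite sequence $s$ we write $s^\frown m$ for $s$ followed
by $m$.

\section{The results}

Two lemmas are needed. The first is a substitute for Grothendieck's
theorem which holds for any number of variables. It is related to the
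multilinear inequalities of Blei \cite{Ble} and Tonge \cite{To}. In
the proof, the final iteration follows an idea of Blei, and testing a
form on unimodular perturbations of $1$ is a device of Haagerup
\cite{Ha}.

\begin{lemma}\label{groth}
For each $n\ge2$ there is a constant $C_n$ with the following property.
If $\Omega_1,\dots,\Omega_n$ are finite sets and $\phi$ is an
$n$-linear form of norm at most $1$ on
$\ell_\infty(\Omega_1)\times\dots\times\ell_\infty(\Omega_n)$, then
there are probabilities $\pi_k$ on $\Omega_k$ such that
\[
 |\phi(f_1,\dots,f_n)|\le C_n\sum_{k=1}^n\int|f_k|^2\,d\pi_k
 \qquad\text{whenever }\max_k\|f_k\|_\infty\le1 .
\]
\end{lemma}

\begin{proof}
After splitting the form and the functions into real and imaginary
parts, and averaging the resulting probabilities, we may assume that
$\phi$ and the $f_k$ are real. Let $V$ be the \emph{complex} space
$\ell_\infty(\Omega_1)\pt\cdots\pt\ell_\infty(\Omega_n)$, a unital
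Banach algebra under pointwise multiplication. Let $\mathcal C$ be the
set of finite sums
\[
 u=\sum_\alpha w_\alpha\, f_1^\alpha\otimes\dots\otimes f_n^\alpha
\]
with $w_\alpha\ge0$, $-1\le f_k^\alpha\le1$, and
$\sum_\alpha w_\alpha(f_k^\alpha)^2\le1$ pointwise for every $k$. This
set is closed under multiplication. By the Cauchy-Schwarz inequality
its elements are pointwise bounded by $1$, so
$M=\sup_{u\in\mathcal C}\|u\|_V$ is finite. We claim that
$M\le2e^{2n}$.

Let $\rho$ be a state of $V$, that is, $\|\rho\|=\rho(1)=1$. Its
restriction to the $k$-th factor is a probability $\rho_k$. Given
$-1\le f_k\le1$, put $c_k=(1-f_k^2)^{1/2}$. The polynomial
\[
 F(z)=1-\rho\Bigl(\bigotimes_k\bigl(c_k+z(1-c_k)\bigr)\Bigr)
\]
has nonnegative real part on the unit disc, $F(1)=0$, and
$F'(1)=-\sum_k\rho_k(1-c_k)$. By Harnack's inequality,
$\re F(t)\ge\frac{1-t}{1+t}\re F(0)$ for $0<t<1$. Dividing by $1-t$
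and letting $t\to1$ gives
\[
 1-\re\rho\Bigl(\bigotimes_kc_k\Bigr)\le2\sum_k\rho_k(1-c_k)
 \le2\sum_k\rho_k(f_k^2).
\]
If $\eps_1,\dots,\eps_n$ are independent random signs, then
\[
 \bigotimes_kc_k\pm i^n\bigotimes_kf_k
 =\E\Bigl[(1\pm\eps_1\cdots\eps_n)\bigotimes_k(c_k+i\eps_kf_k)\Bigr].
\]
The functions $c_k+i\eps_kf_k$ are unimodular, so these two tensors
have norm at most $1$. Therefore
$|\re\rho(i^n\bigotimes_kf_k)|\le2\sum_k\rho_k(f_k^2)$, and summing we
obtain $|\re\rho(i^nu)|\le2n$ for $u\in\mathcal C$.

In a unital Banach algebra,
$\|\exp a\|\le\exp(\sup_\rho\re\rho(a))$, the supremum being over all
states \cite[\S3]{BoD}. Hence $\|\sinh(i^nu)\|\le e^{2n}$. All the
powers of $u$ belong to $\mathcal C$, so the series of $\sinh$ yields
$\|u\|\le e^{2n}+(\sinh1-1)M$. Since $\sinh1<3/2$, the claim follows.

The complexification of $\phi$ has norm at most $2^n$. Put
$C_n=2^{n+1}e^{2n}$. Rescaling the weights and changing the signs of
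the $f_1^\alpha$, we get
\[
 \sum_\alpha w_\alpha|\phi(f_1^\alpha,\dots,f_n^\alpha)|
 \le C_n\sum_k\Bigl\|\sum_\alpha w_\alpha(f_k^\alpha)^2\Bigr\|_\infty
\]
for all $w_\alpha\ge0$ and $-1\le f_k^\alpha\le1$. The minimax theorem,
applied on the compact set of $n$-tuples of probabilities, now provides
$\pi_1,\dots,\pi_n$.
\end{proof}

In a Schur subspace of $C(K)$, every normalized sequence stays away
from zero at some point of $K$ along some subsequence. The second lemma
is the corresponding statement for random vectors, with a measure in
place of the point. The difficulty is that the subsequence may not
depend on the random choice. The stabilization in Step 2 is of the kind
introduced by Nash-Williams \cite{NW}.

\begin{lemma}\label{coupling}
Let $E\subset C(K)$ be a subspace with the Schur property. For each
$m\in\mathbb N$, let $(\Omega_m,p_m)$ be a finite probability space and
let $(x_{m,\omega})_{\omega\in\Omega_m}$ be norm one vectors of $E$.
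Then there are a probability $\mu$ on $K$ and $c>0$ such that, for
infinitely many $m$, one can find Borel functions $g_\omega\ge0$,
$\omega\in\Omega_m$, with
\begin{equation}\label{transport}
 \sum_\omega g_\omega\le1,\qquad \int g_\omega\,d\mu\le p_m(\omega),
 \qquad \sum_\omega\int|x_{m,\omega}|\,g_\omega\,d\mu>c .
\end{equation}
\end{lemma}

\begin{proof}
Let $W_m(\mu)$ be the supremum of the last sum in \eqref{transport}
under the first two constraints. For $\beta:\Omega_m\to[0,1]$ define a
nonnegative continuous function on $K$ by
\[
 \gamma_{m,\beta}(t)=\max_\omega\bigl(|x_{m,\omega}(t)|-\beta(\omega)\bigr)^+
 +\int\beta\,dp_m .
\]
Apply the minimax theorem to
$\sum_\omega\int(|x_{m,\omega}|-\beta(\omega))g_\omega\,d\mu+\int\beta\,dp_m$,
where $\beta\ge0$ and $(g_\omega)$ runs over the weak$^*$ compact set
of nonnegative families in $L_\infty(\mu)$ with sum at most $1$. Since
truncating $\beta$ at $1$ does not increase $\gamma_{m,\beta}$, we
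obtain
\[
 W_m(\mu)=\inf_{0\le\beta\le1}\int\gamma_{m,\beta}\,d\mu .
\]
Suppose that the lemma fails, so that $W_m(\mu)\to0$ for every
probability $\mu$. We shall find a weakly null sequence in $E$ which is
not norm null. Recall that a bounded sequence in $C(K)$ is weakly null
if and only if it is pointwise null.

\smallskip
\emph{Step 1: a uniform constant.} There are a number $\delta<1$ which
is a power of $1/2$, and an infinite set $M_0\subset\mathbb N$, with
the following property.
\begin{itemize}
\item[($*$)] If $M\subset M_0$ is infinite and $G_m\subset\Omega_m$
satisfies $p_m(G_m)>1-\delta$ for $m\in M$, then there is $t\in K$ such
that $\max_{\omega\in G_m}|x_{m,\omega}(t)|\ge\delta$ for infinitely
many $m\in M$.
\end{itemize}
Otherwise we find infinite sets $M_1\supset M_2\supset\cdots$ and sets
$G_m^j$, $m\in M_j$, with $p_m(G_m^j)>1-2^{-j-1}$ and
\[
 \limsup_{m\in M_j}\ \max_{\omega\in G_m^j}|x_{m,\omega}(t)|\le2^{-j-1}
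 \qquad(t\in K).
\]
Take $m_1<m_2<\cdots$ with $m_j\in M_j$, and choose $\omega_j$ in the
nonempty set $G^1_{m_j}\cap\dots\cap G^j_{m_j}$. Then
$(x_{m_j,\omega_j})$ is normalized and pointwise null, which is
impossible.

Fix a free ultrafilter $\U$ containing $M_0$, and put
$\eps_r=\delta4^{-r-1}$ for $r\ge1$.

\smallskip
\emph{Step 2: trees.} Fix $r$. A \emph{scheme} on a finite increasing
sequence $(m_1,\dots,m_d)$ is a list $(\lambda_l,\beta_l)_{l\le d}$
such that $\lambda_l\in[0,1]$ is an integer multiple of $2^{-l-1}$, the
values of $\beta_l:\Omega_{m_l}\to[0,1]$ are integer multiples of
$\eps_r/2$, and
\[
 \tfrac12\le\sum_l\lambda_l\le1,\qquad
 \sum_l\lambda_l\gamma_{m_l,\beta_l}\le\eps_r\ \text{ on }K .
\]
A scheme satisfies, for all $t\in K$ and $\omega_l\in\Omega_{m_l}$,
\begin{equation}\label{scheme}
 \sum_l\lambda_l\int\beta_l\,dp_{m_l}\le\eps_r,\qquad
 \sum_l\lambda_l|x_{m_l,\omega_l}(t)|
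 \le\eps_r+\sum_l\lambda_l\beta_l(\omega_l).
\end{equation}

Every infinite increasing sequence $(m_l)$ has an initial segment that
carries a scheme. Indeed, $\inf_lW_{m_l}(\mu)=0$ for every $\mu$, so by
the minimax theorem some convex combination of functions
$\gamma_{m_l,\beta}$ is at most $\eps_r/2$ on $K$. Since
$\gamma_{m,\beta}$ is convex in $\beta$, we may assume that each $l$
occurs only once. It remains to round the coefficients down and the
functions $\beta$ up.

Consequently, the tree of all finite increasing sequences with no
proper initial segment carrying a scheme has no infinite branch. Its
terminal nodes are those that carry a scheme, and we label each of them
with one. We label the other nodes by recursion on this well-founded
tree, a node of length $d$ receiving a list of $d$ pairs. Let $s$ be a
nonterminal node of length $d$ whose successors have been labelled.
Call $\beta_{s,m}$ the last function in the label of $s^\frown m$. What
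remains of that label when $\beta_{s,m}$ is deleted has only finitely
many possible values, so it is the same for all $m$ in a set
$M_s\in\U$. It consists of $d$ pairs, which we take as the label of
$s$, and of one number, which we call $\lambda_s$.

Let $T_r$ be the subtree obtained by keeping, at each nonterminal node
$s$, only the successors $s^\frown m$ with $m\in M_s$. Call its root
$o_r$. By construction, the pairs $(\lambda_s,\beta_{s,m})$ met on the
way from $o_r$ to a terminal node of $T_r$ form a scheme. Nodes of
different trees $T_r$ will be regarded as different, and we reset
$\beta_{s,m}=0$ for $m\notin M_s$.

\smallskip
\emph{Step 3: potentials.} Let $\mathcal H$ be the ultraproduct along
$\U$ of the real Hilbert spaces $L_2(p_m)$. Let $B\subset\mathcal H$
consist of the classes of sequences of $[0,1]$-valued functions. It is
the order interval $[0,1]$ of $\mathcal H$, so it is convex and weakly
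compact. For nonterminal $s$, let $\beta_s\in B$ be the class of
$(\beta_{s,m})_m$. Define $h_s\in\mathcal H$ by recursion: $h_s=0$ if
$s$ is terminal, and otherwise
\[
 h_s=\lambda_s\beta_s+\operatorname*{weak-lim}_{m\to\U}h_{s^\frown m}.
\]
If $s=(m_1,\dots,m_d)\in T_r$ has label $(\lambda_l,\beta_l)_{l\le d}$,
then induction on the tree, starting from \eqref{scheme}, gives
\[
 h_s\in\Bigl(1-\sum_{l\le d}\lambda_l\Bigr)B,\qquad
 \langle h_s,1\rangle\le\eps_r-\sum_{l\le d}\lambda_l\int\beta_l\,dp_{m_l}.
\]
In particular the weak limits exist, and
$\langle h_{o_r},1\rangle\le\eps_r$. Fix a representative
$(h_{s,m})_m$ of each $h_s$ with values in $[0,1]$.

\smallskip
\emph{Step 4: the sequence.} We choose inductively finite sets
$F_1<F_2<\cdots$ and, for $m\in F_j$, points $\omega_m\in\Omega_m$,
unimodular scalars $\theta_m$, and weights $a_m\ge0$ with
$\sum_{m\in F_j}a_m=1$. Let $\mathcal N_j$ be the finite set of
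nonterminal nodes of $T_1,\dots,T_j$ whose entries lie in
$F_1\cup\dots\cup F_{j-1}$. For $s\in\mathcal N_j$ put
\[
 e_{j,s}=\lambda_s\beta_s+\sum_{m\in F_j}a_mh_{s^\frown m}-h_s ,
\]
and let $(e_{j,s,m})_m$ be the representative of $e_{j,s}$ obtained
from those already fixed. We require:
\begin{enumerate}
\item[(i)] $F_j\subset M_s$ for $s\in\mathcal N_j$, and
$\sum_{s\in\mathcal N_j}\|e_{j,s}\|\le\delta4^{-j-1}$;
\item[(ii)] if $m\in F_j$, then $h_{o_r,m}(\omega_m)\le2^{-r}$ for
$r\le j$, and $e_{j',s,m}(\omega_m)\le2^{-j'}$ for $j'<j$ and
$s\in\mathcal N_{j'}$;
\item[(iii)] $z_j=\sum_{m\in F_j}a_m\theta_mx_{m,\omega_m}$ has norm at
least $\delta$.
\end{enumerate}
Suppose that the stages before $j$ have been carried out. Let $G_m$ be
the set of points of $\Omega_m$ that satisfy the inequalities in (ii).
By Markov's inequality,
\[
 \lim_{m\to\U}p_m(\Omega_m\setminus G_m)
 \le\sum_{r\le j}2^r\eps_r+\sum_{j'<j}2^{j'}\delta4^{-j'-1}\le\delta/2 .
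\]
On bounded separable subsets of $\mathcal H$ the weak topology is
metrizable. Hence there is an infinite set
$M\subset M_0\cap\bigcap_{s\in\mathcal N_j}M_s$, lying beyond
$F_{j-1}$, on which $p_m(G_m)>1-\delta$ and along which
$h_{s^\frown m}\to h_s-\lambda_s\beta_s$ weakly for all
$s\in\mathcal N_j$. By ($*$) there are $t\in K$, an infinite set
$M'\subset M$, points $\omega_m\in G_m$ and unimodular $\theta_m$ with
$\theta_mx_{m,\omega_m}(t)\ge\delta$ for $m\in M'$. Mazur's theorem in
$\mathcal H^{\mathcal N_j}$ gives convex weights on a finite set
$F_j\subset M'$ for which (i) holds. Then (ii) holds too, and
$z_j(t)\ge\delta$.

\smallskip
\emph{Step 5: a weakly null subsequence.} There are countably many
nodes, so there is an infinite set $J\subset\mathbb N$ such that all
the limits
\[
 b(s)=\lim_{j\in J}\sum_{m\in F_j}a_m\beta_{s,m}(\omega_m),\qquad
 H(s)=\lim_{j\in J}\sum_{m\in F_j}a_mh_{s,m}(\omega_m)
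\]
exist (the first for nonterminal $s$). Clearly $H\ge0$. Averaging (ii)
and passing to the limit, we get $H(o_r)\le2^{-r}$ and
\begin{equation}\label{super}
 \lambda_sb(s)+\sum_{m\in F_j}a_mH(s^\frown m)\le H(s)+2^{-j}
 \qquad(j\ge1,\ s\in\mathcal N_j).
\end{equation}

Let $t\in K$ and $\eta>0$ be such that $|z_j(t)|\ge\eta$ for infinitely
many $j\in J$. Fix $r$. Among those indices choose successively
$r\le j_1<j_2<\cdots$ so that
\begin{equation}\label{close}
 \sum_{m\in F_{j_l}}a_m\beta_{s,m}(\omega_m)\le b(s)+2^{-r}
\end{equation}
for every nonterminal $s\in T_r$ with entries in
$F_{j_1}\cup\dots\cup F_{j_{l-1}}$.

Let $\nu_l\in F_{j_l}$ be independent random indices, with laws given
by the weights $a_m$. Put $s_0=o_r$ and $s_l=s_{l-1}^{\,\frown}\nu_l$
until a terminal node is reached, at time $\tau$. By (i) this path
stays in $T_r$, and by K\"onig's lemma $\tau$ is bounded. Put
$\Lambda_l=\lambda_{s_{l-1}}$ for $l\le\tau$. The event $\{l\le\tau\}$
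and, on it, the node $s_{l-1}$ depend only on $\nu_1,\dots,\nu_{l-1}$.
Since the path gives a scheme, \eqref{scheme} and \eqref{close} yield
\begin{align*}
 \frac\eta2&\le\E\sum_{l\le\tau}\Lambda_l|z_{j_l}(t)|
 \le\E\sum_{l\le\tau}\Lambda_l|x_{\nu_l,\omega_{\nu_l}}(t)|\\
 &\le\eps_r+\E\sum_{l\le\tau}\Lambda_l\beta_{s_{l-1},\nu_l}(\omega_{\nu_l})
 \le\eps_r+2^{-r}+\E\sum_{l\le\tau}\Lambda_l\,b(s_{l-1}).
\end{align*}
By \eqref{super}, the last expectation is at most
\[
 \E\sum_{l\le\tau}\bigl(H(s_{l-1})-H(s_l)+2^{-j_l}\bigr)
 \le H(o_r)+2^{1-r}\le3\cdot2^{-r}.
\]
Thus $\eta\le10\cdot2^{-r}$ for every $r$, which is absurd. So
$(z_j)_{j\in J}$ is bounded and pointwise null. Together with (iii),
this contradicts the Schur property of $E$.
\end{proof}

The two lemmas now allow us to build the diagonal operator.

\begin{prop}\label{closure}
For $k=1,\dots,n$, let $E_k\subset C(K_k)$ be a subspace with the Schur
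property. Then the closure of $E_1\otimes\dots\otimes E_n$ in
$C(K_1)\pt\cdots\pt C(K_n)$ has the Schur property.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$ and
suppose that the conclusion fails. Then there is a normalized weakly
null sequence $(u_m)$ in $E_1\otimes\dots\otimes E_n$.

By means of partitions of unity, the identity of $C(K)$ can be
approximated on any finite set by a product of two contractions
$C(K)\to\ell_\infty(\Omega)\to C(K)$ with $\Omega$ finite. Hence there
are finite sets $\Omega_{k,m}$, contractions
$R_{k,m}:C(K_k)\to\ell_\infty(\Omega_{k,m})$, and $n$-linear forms
$\phi_m$ of norm one on $\prod_k\ell_\infty(\Omega_{k,m})$, such that
the forms $\psi_m=\phi_m\circ(R_{1,m}\otimes\dots\otimes R_{n,m})$
satisfy
\begin{equation}\label{lower}
 \inf_m|\psi_m(u_m)|>0 .
\end{equation}
Let $\pi_{k,m}$ be the probabilities that Lemma \ref{groth} associates
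with $\phi_m$.

We first replace the operators $R_{k,m}$, for one value of $k$ at a
time, passing to subsequences and preserving \eqref{lower}. The aim is
to find a probability $\mu_k$ on $K_k$ and a constant $A_k$, both
independent of $m$, such that the new $R_{k,m}$ is a contraction
defined on $L_\infty(\mu_k)$ and
\begin{equation}\label{control}
 \int|R_{k,m}f|^2\,d\pi_{k,m}\le A_k\int|f|^2\,d\mu_k .
\end{equation}

Fix $k$, and keep the current contractions in the other variables. For
$\omega\in\Omega_{k,m}$, put the unit vector $e_\omega$ in the $k$-th
place of $\phi_m$ and apply the resulting $(n-1)$-linear form to the
other variables of $u_m$. This gives a vector $y_{m,\omega}\in E_k$. If
any operator $R$ is used in place of $R_{k,m}$, the value of
$\psi_m(u_m)$ becomes $\sum_\omega(Ry_{m,\omega})(\omega)$. In
particular, by \eqref{lower}, the numbers
$S_m=\sum_\omega\|y_{m,\omega}\|$ are bounded away from zero.

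Apply Lemma \ref{coupling} to the vectors
$x_{m,\omega}=y_{m,\omega}/\|y_{m,\omega}\|$ and the weights
$p_m(\omega)=\|y_{m,\omega}\|/S_m$, omitting those $\omega$ for which
$y_{m,\omega}=0$. We obtain $\mu_k$, $c>0$ and, for all $m$ in a
subsequence, functions $g_\omega$ as in \eqref{transport}. Let $G_m$ be
the set of the remaining $\omega$ for which
$p_m(\omega)\ge\frac c2\pi_{k,m}(\omega)$. The indices outside $G_m$
contribute at most $c/2$ to the last sum in \eqref{transport}. Define
\[
 (Rf)(\omega)=\frac1{p_m(\omega)}\int f\;
 \overline{\operatorname{sgn}x_{m,\omega}}\;g_\omega\,d\mu_k
 \qquad(\omega\in G_m),
\]
and $(Rf)(\omega)=0$ otherwise. Then $R$ is a contraction from
$L_\infty(\mu_k)$ into $\ell_\infty(\Omega_{k,m})$. By the
Cauchy-Schwarz inequality,
$|(Rf)(\omega)|^2\le p_m(\omega)^{-1}\int|f|^2g_\omega\,d\mu_k$ on
$G_m$, so \eqref{control} holds with $A_k=2/c$. Finally,
\[
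 \sum_\omega(Ry_{m,\omega})(\omega)
 =S_m\sum_{\omega\in G_m}\int|x_{m,\omega}|\,g_\omega\,d\mu_k
 \ge\frac{c\,S_m}2 .
\]
Thus $R$ can be taken as the new $R_{k,m}$.

After $n$ such replacements, the $\psi_m$ are forms of norm at most $1$
on $\prod_kL_\infty(\mu_k)$, and there are constants $a,A>0$ such that
$|\psi_m(u_m)|\ge2a$ and
\begin{equation}\label{dom}
 |\psi_m(f_1,\dots,f_n)|\le A\sum_k\int|f_k|^2\,d\mu_k
 \qquad\text{whenever }\max_k\|f_k\|_\infty\le1 .
\end{equation}

Next we choose indices $m_1<m_2<\cdots$ and, on each $K_k$, an
increasing sequence of finite Borel partitions. Let $Q_{k,j}$ be the
conditional expectation with respect to $\mu_k$ and the $j$-th
partition, and put $Q_{k,0}=0$. If a functional is applied to one
variable of $(u_m)$, the resulting sequence is weakly null, hence norm
null by the induction hypothesis. The same therefore happens with a
finite rank operator in place of the functional. So, once the
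$Q_{k,j-1}$ are given, we can choose $m_j>m_{j-1}$ such that
\[
 \Bigl|\psi_{m_j}\Bigl(\bigotimes_k(I-Q_{k,j-1})\,u_{m_j}\Bigr)\Bigr|>a .
\]
Only finitely many continuous functions occur in $u_{m_j}$. Refine the
partitions so that these functions have small oscillation on each
piece. Then, with $\Delta_{k,j}=Q_{k,j}-Q_{k,j-1}$, the form
\[
 \Psi_j=\psi_{m_j}\circ(\Delta_{1,j}\otimes\dots\otimes\Delta_{n,j})
\]
satisfies $|\Psi_j(u_{m_j})|>a$.

The operators $\Delta_{k,j}$ have norm at most $2$ on
$L_\infty(\mu_k)$, and for fixed $k$ they are mutually orthogonal
projections in $L_2(\mu_k)$. If $\|f_k\|_\infty\le1$ for all $k$, then
\eqref{dom} and Bessel's inequality give
\[
 \sum_j|\Psi_j(f_1,\dots,f_n)|
 \le2^nA\sum_k\sum_j\int|\Delta_{k,j}f_k|^2\,d\mu_k\le2^nnA .
\]
Hence $u\mapsto(\Psi_j(u))_j$ is a bounded operator from
$C(K_1)\pt\cdots\pt C(K_n)$ into $\ell_1$. As $\ell_1$ is a Schur
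space, it sends $(u_{m_j})$ to a norm null sequence. This is
incompatible with $|\Psi_j(u_{m_j})|>a$.
\end{proof}

The main theorem follows. Its negative half is the argument of
\cite{BV} in the form given in \cite{GG}, and we include it for
completeness.

\begin{theorem}\label{main}
Let $n\ge2$ and let $X_1,\dots,X_n$ be infinite dimensional $\Li$
spaces. Then $X_1\pt\cdots\pt X_n$ has the DPP if and only if one of
the following holds.
\begin{enumerate}
\item[(i)] Every $X_k$ is a Schur space.
\item[(ii)] No $X_k$ contains $\ell_1$.
\end{enumerate}
In case {\rm(i)} the tensor product is a Schur space, and in case
{\rm(ii)} so is its dual.
\end{theorem}

\begin{proof}
Assume (i), and embed each $X_k$ isometrically in a space $C(K_k)$.
There is $\lambda$ such that every $u\in X_1\otimes\dots\otimes X_n$
lies in a product $Y_1\otimes\dots\otimes Y_n$, where $Y_k\subset X_k$
is $\lambda$-isomorphic to some $\ell_\infty^N$, and hence
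$\lambda$-complemented in $C(K_k)$. So the norm of $u$ in
$X_1\pt\cdots\pt X_n$ is at most $\lambda^n$ times its norm in
$C(K_1)\pt\cdots\pt C(K_n)$. The first space is therefore isomorphic to
the closure of $X_1\otimes\dots\otimes X_n$ in the second, which is
Schur by Proposition \ref{closure}.

If two spaces have the DPP and do not contain $\ell_1$, the same is
true of their projective tensor product \cite{Ry}. By induction, (a)
and (b), this settles case (ii).

Assume now that (i) and (ii) both fail. By (c), each $X_k$ either is
not Schur or contains $\ell_1$. Both possibilities occur, so there are
$k\ne l$ such that $X_k$ is not Schur and $X_l$ contains $\ell_1$. Take
a normalized weakly null sequence $(x_m)$ in $X_k$ and norm one
functionals $\xi_m$ with $\xi_m(x_m)=1$. Take also a surjection
$q:X_l\to\ell_2$ and a bounded sequence $(y_m)$ with $q(y_m)=e_m$. By
(d), $(x_m\otimes y_m)$ is weakly null in $X_k\pt X_l$. The operator
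$D:X_k\pt X_l\to\ell_2$ of \eqref{diag} is weakly compact and sends
$x_m\otimes y_m$ to $e_m$. So $X_k\pt X_l$ fails the DPP, and it is
complemented in $X_1\pt\cdots\pt X_n$.
\end{proof}

\begin{remark}
For the Bourgain-Delbaen Schur space $X$, the theorem says that
$X\pt X$ is Schur, which answers both questions of \cite{GG}. On the
other hand, $(X\pt X)^*$ fails the DPP \cite[Corollary 7]{GG}.
\end{remark}

\begin{remark}
For $n=2$, Lemma \ref{groth} is equivalent by homogeneity to
Grothendieck's estimate
$|\phi(f_1,f_2)|\le C\|f_1\|_{L_2(\pi_1)}\|f_2\|_{L_2(\pi_2)}$. For
$n=3$ no estimate by a product of $L_2$ norms is possible. Indeed, the
trilinear form $T(f,g,h)=\sum_m\xi_m(f)q(g)_mq(h)_m$ of \cite{BV}
satisfies $T(f_m,g_m,g_m)=1$ with $(g_m)$ bounded and $(f_m)$ weakly
null, so that $f_m\to0$ in every $L_2(\mu)$. The estimate by a sum,
restricted to the unit balls, survives, and it is exactly what Bessel's
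inequality requires.
\end{remark}

Symmetric products obey the same dichotomy.

\begin{theorem}
Let $X$ be an $\Li$ space and let $n\ge2$. Then $\pt_{n,s}X$ has the
DPP if and only if $X$ is Schur or does not contain $\ell_1$. If $X$ is
Schur, so is $\pt_{n,s}X$.
\end{theorem}

\begin{proof}
The space $\pt_{n,s}X$ is isomorphic to a complemented subspace of the
full $n$-fold product, so Theorem \ref{main} gives the positive
statements. Suppose that $X$ contains $\ell_1$ and is not Schur. As in
\cite{BV}, take $x_m$, $y_m$, $q$ and $D$ from the previous proof, with
$X_k=X_l=X$. The symmetric tensors $x_m\otimes y_m+y_m\otimes x_m$ form
a weakly null sequence. Since $X$ has the DPP,
$\|D(y_m\otimes x_m)\|\le\|y_m\|\,\|q(x_m)\|\to0$, so the images of
these tensors under $D$ do not tend to zero. Thus $\pt_{2,s}X$ fails
the DPP, and this space is complemented in $\pt_{n,s}X$ by \cite{Bl}.
\end{proof}

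In the Schur case, the $\Li$ structure served only to compare two
tensor norms. For two factors it can be replaced by the conclusion of
Grothendieck's theorem.

\begin{theorem}
Let $E$ and $F$ be Schur spaces. Suppose that every bounded bilinear
form on $E\times F$ can be written as $\phi(Ax,By)$, where $A$ and $B$
are $2$-summing operators into a Hilbert space and $\phi$ is a bounded
bilinear form on that space. Then $E\pt F$ is a Schur space.
\end{theorem}

\begin{proof}
Embed $E$ in $C(K_1)$ and $F$ in $C(K_2)$. Since $2$-summing operators
extend to every larger space \cite{DJT}, so does every bounded bilinear
form on $E\times F$. The natural map $E\pt F\to C(K_1)\pt C(K_2)$ thus
has a surjective adjoint, and so it is an isomorphic embedding.
Proposition \ref{closure} applies.
\end{proof}

Case (i) of Theorem \ref{main} covers many spaces besides the one in
\cite{BD}. By \cite{BP}, every separable Banach space $E$ embeds in a
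separable $\Li$ space $X$ such that $X/E$ is Schur, and then $X$ is
Schur whenever $E$ is. Every separable Schur space is therefore
contained in an $\Li$ space all of whose projective tensor powers have
the Schur property.

\begin{thebibliography}{99}

\bibitem{Bl} F. Blasco, Complementation in spaces of symmetric tensor
products and polynomials, \emph{Studia Math.} \textbf{123} (1997),
165--173.

\bibitem{Ble} R. C. Blei, Multidimensional extensions of the
Grothendieck inequality and applications, \emph{Ark. Mat.} \textbf{17}
(1979), 51--68.

\bibitem{BV} F. Bombal and I. Villanueva, On the Dunford-Pettis
property of the tensor product of $C(K)$ spaces, \emph{Proc. Amer.
Math. Soc.} \textbf{129} (2001), 1359--1363.

\bibitem{BoD} F. F. Bonsall and J. Duncan, \emph{Numerical Ranges of
Operators on Normed Spaces and of Elements of Normed Algebras}, London
Math. Soc. Lecture Note Ser. \textbf{2}, Cambridge Univ. Press, 1971.

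\bibitem{BR} G. Botelho and P. Rueda, The Schur property on projective
and injective tensor products, \emph{Proc. Amer. Math. Soc.}
\textbf{137} (2009), 219--225.

\bibitem{BD} J. Bourgain and F. Delbaen, A class of special $\Li$
spaces, \emph{Acta Math.} \textbf{145} (1980), 155--176.

\bibitem{BP} J. Bourgain and G. Pisier, A construction of $\Li$-spaces
and related Banach spaces, \emph{Bol. Soc. Brasil. Mat.} \textbf{14}
(1983), 109--123.

\bibitem{Di} J. Diestel, A survey of results related to the
Dunford-Pettis property, \emph{Contemp. Math.} \textbf{2} (1980),
15--60.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely
Summing Operators}, Cambridge Univ. Press, 1995.

\bibitem{GG} M. Gonz\'alez and J. M. Guti\'errez, The Dunford-Pettis
property on tensor products, \emph{Math. Proc. Cambridge Philos. Soc.}
\textbf{131} (2001), 185--192. Numbering as in arXiv:math/0004101.

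\bibitem{Ha} U. Haagerup, The Grothendieck inequality for bilinear
forms on $C^*$-algebras, \emph{Adv. Math.} \textbf{56} (1985), 93--116.

\bibitem{Lu} F. Lust, Produits tensoriels injectifs d'espaces de Sidon,
\emph{Colloq. Math.} \textbf{32} (1975), 285--289.

\bibitem{NW} C. St. J. A. Nash-Williams, On well-quasi-ordering
transfinite sequences, \emph{Proc. Cambridge Philos. Soc.} \textbf{61}
(1965), 33--39.

\bibitem{Ro} J. Rodr\'{\i}guez, On weak compactness in projective
tensor products, arXiv:2206.08651.

\bibitem{Ry} R. A. Ryan, The Dunford-Pettis property and projective
tensor products, \emph{Bull. Polish Acad. Sci. Math.} \textbf{35}
(1987), 785--792.

\bibitem{Ta} M. Talagrand, La propri\'et\'e de Dunford-Pettis dans
$C(K,E)$ et $L^1(E)$, \emph{Israel J. Math.} \textbf{44} (1983),
317--321.

\bibitem{To} A. Tonge, The von Neumann inequality for polynomials in
several Hilbert-Schmidt operators, \emph{J. London Math. Soc.} (2)
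\textbf{18} (1978), 519--526.

\end{thebibliography}

\end{document}
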